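# A short proof of Bellieud's homogenization theorem for high-contrast Norton–Hoff fibered composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellieud determined the effective energy of a convex medium with $p$-growth, reinforced by thin stiff fibers. We give a short direct proof of his theorem for all $1<p<\infty$, arbitrary anisotropy, arbitrary Lipschitz cross-sections, and all of his scaling regimes. The proof uses only convexity, Korn's inequality and textbook facts about Sobolev spaces. It needs weaker hypotheses on the energy densities. For $p=2$ it also identifies the capacitary density by a minimization problem on the unit circle.

## 1. Introduction

**Known results.** Thin stiff fibers of vanishing volume fraction produce nonlocal and second-gradient effective energies. Scalar problems were treated by Bellieud and Bouchitté [BB], and isotropic linear elasticity with circular fibers by Pideri and Seppecher [PS] and by Bellieud and Gruais [BG]. The general convex case is Theorem 1 of Bellieud [B]. I know of no other proof in that generality.

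The proof in [B] compares two families of averaging operators through eleven inequalities. It identifies the fiber strain by two-scale convergence with respect to measures and by Donati's theorem. It develops continuity properties of an elastic capacity, and it uses three lemmas to slice and modify the sequence near the fibers. For $p=2$, the existence of the capacitary density is obtained indirectly, by running the $\Gamma$-convergence argument a second time. For the related Dirichlet problems in perforated domains see [AB], and see [S, BF] for the critical exponent, where the density is given by an asymptotic formula.

**What is new.** The homogenization theorem is Bellieud's. The contribution here is a proof that uses no result of [B] and none of the machinery just listed. It rests on three observations.

1. One exact kinematic identity gives compactness, the lower bound and the recovery sequence in the fibers, in all four stiffness regimes. Its remainder is negligible after a convolution along the fibers, and convolution decreases a convex energy.
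2. The matrix lower bound needs no modification of the sequence. For $p<2$ we take the weak limit of a blow-up. For $p=2$ we integrate the strain along rays and apply Jensen's inequality.
3. Interpolating finitely many cell solutions with hat functions gives one recovery formula for all regimes.

There are two by-products: formula (4) for $p=2$, and the removal of the convergence rates that [B] imposes on the energy densities.

**Borrowed ideas.** The blow-up is the unfolding method for small holes [C, CDGO]. The splitting in (11) is the classical rod decomposition; see [MS, G]. Testing the shear strain with a divergence-free field also occurs in [B]. Formula (4) is modelled on the one-dimensional problem for the line tension of a dislocation [CGO, §5].

## 2. The theorem

### Setting

We identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}$ and write $a'=(a_1,a_2)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The disc of radius $t$ centered at $0$ is $B_t$. The mean over $y\in B$ is $\langle\cdot\rangle_B$. For $\mathbb R^3$-valued fields of $x\in\mathbb R^3$ and of $y\in\mathbb R^2$, set
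$$e(u)=\sum_{i=1}^3\partial_iu\odot e_i,\qquad e_y(\psi)=\sum_{\alpha=1}^2\partial_{y_\alpha}\psi\odot e_\alpha .$$

Let $\omega,S\subset\mathbb R^2$ be bounded Lipschitz domains with $B_1\subset S\subset B_m$ and $\langle y\rangle_S=0$. Put
$$\Omega=\omega\times(0,L),\qquad \rho(y)=\frac{2}{\operatorname{diam}S}\,(-y_2,y_1,0).$$
The kernel of $e_y$ on $S$ consists of the fields $a+\zeta\rho$ with $(a,\zeta)\in\mathbb R^3\times\mathbb R$.

Let $\varepsilon\to0$ along a sequence, and let $0<r=r_\varepsilon\ll\varepsilon$. Put $Y=[-\frac12,\frac12)^2$ and $I_\varepsilon=\{i\in\mathbb Z^2:\varepsilon(i+Y)\subset\omega\}$. For $B\subset\varepsilon Y$ set
$$T(B)=\bigcup_{i\in I_\varepsilon}(\varepsilon i+B)\times(0,L).$$
The fibers are $T(rS)$. The set $\Omega_\varepsilon=T(\varepsilon Y)$ satisfies $|\Omega\setminus\Omega_\varepsilon|\to0$.

Let $1<p<\infty$, and let $f,g$ be strictly convex functions on symmetric $3\times3$ matrices with
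$$C^{-1}|M|^p\le f(M),\,g(M)\le C|M|^p. \tag{1}$$
On $W_b=\{u\in W^{1,p}(\Omega;\mathbb R^3):u=0\text{ on }\omega\times\{0\}\}$ consider
$$F_\varepsilon(u)=\int_{\Omega\setminus T(rS)}f(e(u))+J_\varepsilon(u),\qquad J_\varepsilon(u)=l_\varepsilon\int_{T(rS)}g(e(u)).$$

Let $k_\varepsilon=l_\varepsilon r^2|S|/\varepsilon^2$. Let $\gamma_\varepsilon=r^{2-p}/\varepsilon^2$ if $p\ne2$, and $\gamma_\varepsilon=1/(\varepsilon^2|\log r|)$ if $p=2$. As in [B], assume
$$k_\varepsilon\to k\in(0,\infty],\qquad r^pk_\varepsilon\to\kappa\in[0,\infty],\qquad\gamma_\varepsilon\to\gamma\in(0,\infty].$$
Note that $\gamma=\infty$ if $p>2$. Assume also that the following pointwise limits exist:
$$f^\infty(M)=\lim_{t\to\infty}\frac{f(tM)}{t^p}\ \text{ if }\gamma<\infty,\qquad g^0(M)=\lim_{t\to0^+}\frac{g(tM)}{t^p}\ \text{ if }\kappa>0. \tag{2}$$

To treat all regimes together, set
$$(s,s_0,K,g_*)=\begin{cases}(1,1,k,g)&\text{if }\kappa=0,\\ (r,0,\kappa,g^0)&\text{if }\kappa>0.\end{cases}$$
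In both cases $s\to s_0$ and $r/s=1-s_0+O(r)$. Moreover $K_\varepsilon:=s^pk_\varepsilon\to K>0$, and $g_\varepsilon:=s^{-p}g(s\,\cdot)\to g_*$ pointwise.

### Fiber averages

For $x\in\varepsilon(i+Y)\times(0,L)$ with $i\in I_\varepsilon$, let $[x]=(\varepsilon i,x_3)$. For a function $\phi$ on $\Omega$ and $y\in\varepsilon Y$, put $\phi^\sharp(x,y)=\phi([x]+y)$ if $x\in\Omega_\varepsilon$, and $\phi^\sharp(x,y)=0$ otherwise. Given $u_\varepsilon\in W^{1,p}(\Omega;\mathbb R^3)$, define
$$U_\varepsilon(x,y)=u_\varepsilon^\sharp(x,ry),\qquad E_\varepsilon(x,y)=e(u_\varepsilon)^\sharp(x,ry)=r^{-1}e_y(U_\varepsilon)+\partial_3U_\varepsilon\odot e_3,$$
$$v_\varepsilon=\langle U_\varepsilon\rangle_S,\qquad\theta_\varepsilon=\frac{\langle U_\varepsilon\cdot\rho\rangle_S}{\langle|\rho|^2\rangle_S},\qquad w_\varepsilon=\frac{v_{\varepsilon3}}s,\qquad\delta_\varepsilon=\frac{\theta_\varepsilon}s .$$
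These are the averages used in [B]. The field $v_\varepsilon+\theta_\varepsilon\rho$ is the $L^2(S)$-projection of $U_\varepsilon$ onto the kernel of $e_y$. We write $X_\varepsilon=(u_\varepsilon,v_\varepsilon,\theta_\varepsilon,w_\varepsilon,\delta_\varepsilon)$.

### The limit energy

For $\xi\in\mathbb R^4$ put
$$A\xi=(\xi_3-\xi_1y_1-\xi_2y_2)\,e_3\otimes e_3+\xi_4\,\rho(y)\odot e_3,\qquad G(\xi)=\inf_{q\in W^{1,p}(S;\mathbb R^3)}\big\langle g_*(A\xi+e_y(q))\big\rangle_S .$$

Let $\mathcal D$ be the space of $(v,\theta,w,\delta)\in L^p(\Omega;\mathbb R^3)\times L^p(\Omega)^3$ such that $v_3=s_0w$, $\theta=s_0\delta$, and
$$\xi:=\big((1-s_0)\,\partial_3^2v',\ \partial_3w,\ \partial_3\delta\big)\in L^p,\qquad\text{with }\xi=0\text{ if }K=\infty .$$
The derivatives are taken on $\omega\times(-\infty,L)$, after extension by zero. This encodes the boundary conditions at $x_3=0$.

The capacitary density $c$ is defined as follows. If $\gamma<\infty$ and $p<2$, let $p^*=2p/(2-p)$ and
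$$c(a,\zeta)=\gamma\inf\Big\{\int_{\mathbb R^2}f^\infty(e_y(\psi)):\ \psi\in L^{p^*},\ \nabla\psi\in L^p,\ \psi=a+\zeta\rho\text{ on }S\Big\}. \tag{3}$$
If $\gamma<\infty$ and $p=2$, let $c(a,\zeta)=\infty$ for $\zeta\neq0$. With $n^\perp=(-n_2,n_1)$, let
$$c(a,0)=\gamma\inf\Big\{\int_{\mathbb S^1}f^\infty\big(-a\odot n+\beta(n)\odot n^\perp\big)\,dn:\ \beta\in L^2(\mathbb S^1;\mathbb R^3),\ \int_{\mathbb S^1}\beta=0\Big\}. \tag{4}$$
If $\gamma=\infty$, let $c(0,0)=0$ and $c=\infty$ elsewhere.

In these three cases $c$ is finite exactly on the subspace $Z=\mathbb R^4$, $\mathbb R^3\times\{0\}$ and $\{0\}$, respectively. The functions $G$ and $c|_Z$ are partial infima of convex functionals. They are therefore convex and continuous, and they are bounded by $C|\cdot|^p$.

For $X=(u,v,\theta,w,\delta)\in W_b\times\mathcal D$ set
$$\Phi(X)=\int_\Omega f(e(u))+c(v-u,\theta)+K\,G(\xi)\,dx,\qquad F(u)=\inf_{\mathcal D}\Phi(u,\cdot),$$
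with the convention $\infty\cdot0=0$.

Finally, fix any radii $R=R_\varepsilon$ such that
$$r\ll R\ll\varepsilon,\qquad\text{and }\ \varepsilon^2\log R\to0\ \text{ if }p=2\text{ and }\gamma<\infty. \tag{5}$$
One may take $R=\varepsilon^2$ in that last case and $R=\sqrt{r\varepsilon}$ otherwise. Define
$$c_\varepsilon(a,\zeta)=\varepsilon^{-2}\min\Big\{\int_{B_R}f(e_y(\psi)):\ \psi\in W_0^{1,p}(B_R;\mathbb R^3),\ \psi=a+\zeta\rho(\cdot/r)\text{ on }rS\Big\}.$$

**Theorem.**

**(a)** Let $u_\varepsilon\in W_b$ with $\sup F_\varepsilon(u_\varepsilon)<\infty$. Then $u_\varepsilon$ is bounded in $W_b$ and $X_\varepsilon$ is bounded in $L^p$. If $X_\varepsilon\rightharpoonup X$, then $X\in W_b\times\mathcal D$ and $\liminf F_\varepsilon(u_\varepsilon)\ge\Phi(X)$.

**(b)** If $X\in W_b\times\mathcal D$ and $\Phi(X)<\infty$, there are $u_\varepsilon\in W_b$ with $X_\varepsilon\to X$ in $L^p$ and $\limsup F_\varepsilon(u_\varepsilon)\le\Phi(X)$.

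**(c)** Let $f_0\in L^{p'}(\Omega;\mathbb R^3)$, and let $u_\varepsilon$ minimize $F_\varepsilon(u)-\int_\Omega f_0\cdot u$ on $W_b$. Then $u_\varepsilon$ converges weakly in $W_b$ to the unique minimizer of $F(u)-\int_\Omega f_0\cdot u$. Up to a subsequence, $X_\varepsilon$ converges weakly in $L^p$ to a minimizer of $\Phi(X)-\int_\Omega f_0\cdot u$ on $W_b\times\mathcal D$.

**(d)** $c_\varepsilon\to c$ pointwise on $\mathbb R^4$.

### Relation to the statement in [B]

Part (c) is [B, Theorem 1], and (d) shows that $c$ is the density $c^f$ defined there. The term $KG(\xi)$ is the term $g^{hom}$ of [B]. The space $\mathcal D$ reproduces the four spaces of [B]:

- If $k<\infty$, then $v_3=w$ and $\theta=\delta$ lie in $L^p(\omega;W^{1,p}(0,L))$ and vanish at $x_3=0$.
- If $k=\infty$ and $\kappa=0$, then $v_3=\theta=0$.
- If $0<\kappa<\infty$, then $v_3=\theta=0$, $v'\in L^p(\omega;W^{2,p}(0,L))$ and $w,\delta\in L^p(\omega;W^{1,p}(0,L))$. The functions $v',\partial_3v',w,\delta$ vanish at $x_3=0$.
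- If $\kappa=\infty$, then $\mathcal D=\{0\}$.

In place of (2), [B] assumes $|f(M)-f^\infty(M)|\le C(1+|M|^{p-\varsigma})$ for some $\varsigma>0$, and $|t^{-p}g(tM)-g^0(M)|\le\varpi(t)|M|^p$ with $\varpi(0^+)=0$. These conditions imply (2).

The infimum in (3) may be taken over compactly supported $\psi$, and hence over $W^{1,p}(\mathbb R^2)$ as in [B]. Indeed, let $\eta$ be a smooth compactly supported cutoff equal to $1$ on $B_1$, and let $\eta_t=\eta(\cdot/t)$. Then $\|\psi\otimes\nabla\eta_t\|_p\le\|\nabla\eta\|_2\|\psi\|_{L^{p^*}(|y|>t)}\to0$ as $t\to\infty$.

The logarithmic condition in (5) is not listed in [B], but it is needed for $c^f$ to be well defined. For $f=|\cdot|^2$ and $S=B_1$ one has $c_\varepsilon(e_3,0)=\pi/(\varepsilon^2\log(R/r))$. This tends to $\pi\gamma$ for $R=\varepsilon^2$ and to $2\pi\gamma$ for $R=\sqrt r$. The condition concerns only the auxiliary radius and does not restrict the composite.

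## 3. Tools

We use the Poincaré, Sobolev, trace, extension and Rellich theorems, and the following two inequalities.

**Korn's inequality** (see [AD]). Let $O\subset\mathbb R^d$ be a bounded Lipschitz domain. Then $\|u\|_{W^{1,p}}\le C\|\nabla u+\nabla u^T\|_p$ on every closed subspace of $W^{1,p}(O;\mathbb R^d)$ that contains no nonzero infinitesimal rigid motion. By scaling,
$$R^{-1}\|\psi\|_p+\|\nabla\psi\|_p\le C\|e_y(\psi)\|_p\qquad\text{for }\psi\in W^{1,p}_0(B_R;\mathbb R^3). \tag{6}$$

**Potential estimate** [GT, Lemma 7.16]. For a square $Q\subset\mathbb R^2$ and $\psi\in W^{1,1}(Q)$, with an absolute constant $C$,
$$|\psi(y)-\langle\psi\rangle_Q|\le C\int_Q\frac{|\nabla\psi(\bar y)|}{|y-\bar y|}\,d\bar y\qquad\text{for a.e. }y\in Q .$$

Directly from the definitions,
$$\int_\Omega\int_B\phi^\sharp\,dy\,dx=\varepsilon^2\int_{T(B)}\phi,\qquad\text{so}\qquad J_\varepsilon(u_\varepsilon)=K_\varepsilon\int_\Omega\langle g_\varepsilon(E_\varepsilon/s)\rangle_S\,dx. \tag{7}$$

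We also use three standard facts about finite convex functions $h\ge0$. The functional $M\mapsto\int h(M)$ is weakly lower semicontinuous on $L^p$. Under (1) it is Lipschitz on bounded subsets of $L^p$. Pointwise convergence of such functions to a finite limit is locally uniform.

**Lemma 1.**

(i) Suppose $\gamma<\infty$, $|N_\varepsilon|\to0$ and $\int_{N_\varepsilon}|M_\varepsilon|^p\le C$. Then $\int_{N_\varepsilon}|f-f^\infty|(M_\varepsilon)\to0$.

(ii) If $M_\varepsilon\rightharpoonup M$ in $L^p(\Omega\times S)$, then $\liminf\int g_\varepsilon(M_\varepsilon)\ge\int g_*(M)$.

*Proof.* (i) The first limit in (2) is uniform on the unit sphere. So for every $\tau>0$ we have $|f-f^\infty|(M)\le\tau|M|^p+C_\tau$.

(ii) Let $\ell\le g_*$ be affine. By (1), $g_\varepsilon\ge\ell$ outside a fixed ball. Inside that ball, $g_\varepsilon\ge\ell-o(1)$ uniformly. Hence, if $h$ is the maximum of $0$ and finitely many such $\ell$,
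$$\liminf\int g_\varepsilon(M_\varepsilon)\ge\liminf\int h(M_\varepsilon)\ge\int h(M).$$
Let $h$ increase to $g_*$. ∎

When proving a lower bound, we first pass to a subsequence that realizes the lower limit. We may then extract further subsequences freely.

## 4. The matrix

**Proposition 2.** Suppose $u_\varepsilon\rightharpoonup u$ in $W^{1,p}(\Omega;\mathbb R^3)$ and $\int_{T(rS)}|e(u_\varepsilon)|^p\to0$. Then $(v_\varepsilon,\theta_\varepsilon)$ is bounded in $L^p$. If it converges weakly to $(v,\theta)$, then
$$\liminf\int_\Omega f(e(u_\varepsilon))\ge\int_\Omega f(e(u))+c(v-u,\theta).$$

*Proof.* **Step 1: boundedness, and the case $\gamma=\infty$.** Let $\bar u_\varepsilon=\langle u_\varepsilon^\sharp\rangle_{\varepsilon Y}$. By Poincaré's inequality in each square and Rellich's theorem, $\bar u_\varepsilon\to u$ in $L^p(\Omega)$.

Average the potential estimate on $Q=\varepsilon Y$ over a subset $tS$, using $\langle|\cdot-\bar y|^{-1}\rangle_{tS}\le C/(t+|\bar y|)$. Hölder's inequality and (7) give
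$$\int_\Omega\big\langle|u_\varepsilon^\sharp-\bar u_\varepsilon|\big\rangle_{tS}^p\,dx\le C\varepsilon^2\Big(\int_{\varepsilon Y}\frac{dy}{(t+|y|)^{p'}}\Big)^{p-1}\le C\varepsilon^2\begin{cases}t^{p-2},&p<2,\\ |\log t|,&p=2,\\ \varepsilon^{p-2},&p>2.\end{cases} \tag{8}$$
Take $t=r$. Since $\langle\rho\rangle_S=0$,
$$\|v_\varepsilon-\bar u_\varepsilon\|_p^p+\|\theta_\varepsilon\|_p^p\le C(\gamma_\varepsilon^{-1}+\varepsilon^p).$$
This proves boundedness. If $\gamma=\infty$, it also gives $v=u$ and $\theta=0$, and the claim follows by lower semicontinuity.

**Step 2: localization.** From now on $\gamma<\infty$. Let $N_\varepsilon=T(B_R)$. Since $|N_\varepsilon|\to0$, we have $1_{\Omega\setminus N_\varepsilon}e(u_\varepsilon)\rightharpoonup e(u)$. Hence $\liminf\int_{\Omega\setminus N_\varepsilon}f(e(u_\varepsilon))\ge\int_\Omega f(e(u))$. By Lemma 1(i), it remains to prove
$$\liminf\int_{N_\varepsilon}f^\infty(e(u_\varepsilon))\ge\int_\Omega c(v-u,\theta). \tag{9}$$

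**Step 3: $p<2$.** Let $V_\varepsilon=U_\varepsilon-\bar u_\varepsilon$ and $Q_\varepsilon=(\varepsilon/r)Y$. The Sobolev–Poincaré inequality on a square is scale invariant. So, by (7),
$$\int_\Omega\|V_\varepsilon\|^p_{L^{p^*}(Q_\varepsilon)}dx\le C\int_\Omega\int_{Q_\varepsilon}|\nabla_yV_\varepsilon|^p\le C\gamma_\varepsilon^{-1}\|\nabla u_\varepsilon\|_p^p\le C.$$
Along a subsequence, $V_\varepsilon\rightharpoonup V$ in $L^p(\Omega;W^{1,p}(B_j))$ for every $j\in\mathbb N$. The bound above does not depend on $j$. Therefore $V(x,\cdot)\in L^{p^*}(\mathbb R^2)$ and $\nabla_yV(x,\cdot)\in L^p(\mathbb R^2)$ for a.e. $x$.

By (7), $rE_\varepsilon=e_y(V_\varepsilon)+\partial_3(rU_\varepsilon)\odot e_3$ is bounded in $L^p(\Omega\times B_j)$. Since $rU_\varepsilon\to0$ in that space, the last term tends to $0$ in distributions. Thus $rE_\varepsilon\rightharpoonup e_y(V)$.

On $\Omega\times S$ we have $\iint|rE_\varepsilon|^p=\gamma_\varepsilon^{-1}\int_{T(rS)}|e(u_\varepsilon)|^p\to0$. So $e_y(V)=0$ there, and $V$ equals its projection onto the kernel of $e_y$. This means $V=v-u+\theta\rho$ on $\Omega\times S$. Hence $V(x,\cdot)$ is a competitor in (3) for a.e. $x$. Finally,
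$$\liminf\int_{N_\varepsilon}f^\infty(e(u_\varepsilon))\ge\liminf\gamma_\varepsilon\int_\Omega\int_{B_j}f^\infty(rE_\varepsilon)\ge\gamma\int_\Omega\int_{B_j}f^\infty(e_y(V)).$$
Letting $j\to\infty$ gives (9).

**Step 4: $p=2$.** In the plane, the $L^2$ Poincaré and trace inequalities, written for means, are scale invariant. With (7) they give $\|\theta_\varepsilon\|_2\le C\varepsilon$ and
$$\int_\Omega\int_{\mathbb S^1}\big|u_\varepsilon^\sharp(x,tn)-\langle u_\varepsilon^\sharp\rangle_{tS}\big|^2\,dn\,dx\le C\varepsilon^2\qquad\text{for }t=r\text{ and }t=R .$$
Also $\langle u^\sharp_\varepsilon\rangle_{RS}\to u$ in $L^2$, by (8) and (5). Hence $\theta=0$ and
$$a_\varepsilon(x,n):=u_\varepsilon^\sharp(x,rn)-u_\varepsilon^\sharp(x,Rn)\rightharpoonup v-u\quad\text{in }L^2(\Omega\times\mathbb S^1).$$

Let $\Lambda=\log(R/r)$, so that $\varepsilon^2\Lambda\to1/\gamma$ by (5). Define the ray integral
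$$\mathcal R\phi(x,n)=\int_r^R\phi^\sharp(x,tn)\,dt .$$
Let $h\ge0$ be convex and positively $2$-homogeneous. Jensen's inequality for the probability measure $dt/(\Lambda t)$ gives $h(\mathcal R\phi)\le\Lambda\int_r^Rh(\phi^\sharp(x,tn))\,t\,dt$. Therefore
$$\int_\Omega\int_{\mathbb S^1}h(\mathcal R\phi)\le\varepsilon^2\Lambda\int_{N_\varepsilon}h(\phi). \tag{10}$$

Take $h=|\cdot|^2$. Then $\mathcal R\nabla u_\varepsilon$ is bounded in $L^2$. Also $\mathcal Ru_\varepsilon\to0$ in $L^2$, because $u_\varepsilon$ converges strongly in $L^2$ and $|N_\varepsilon|\to0$. It follows that $\mathcal R\partial_3u_\varepsilon=\partial_3\mathcal Ru_\varepsilon\rightharpoonup0$.

Along a subsequence, $\beta_\varepsilon:=(\mathcal R\nabla u_\varepsilon)\,n^\perp\rightharpoonup\beta$ in $L^2$. A tangential derivative has zero integral over each circle, so $\int_{\mathbb S^1}\beta_\varepsilon\,dn=0$. Hence $\int_{\mathbb S^1}\beta\,dn=0$ for a.e. $x$. Writing the strain in the frame $(n,n^\perp,e_3)$, we obtain
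$$\mathcal Re(u_\varepsilon)=-a_\varepsilon\odot n+\beta_\varepsilon\odot n^\perp+\mathcal R\partial_3u_\varepsilon\odot e_3\ \rightharpoonup\ -(v-u)\odot n+\beta\odot n^\perp .$$
Now (10) with $h=f^\infty$, lower semicontinuity and (4) give (9). ∎

## 5. The fibers

Let $v,\theta$ be functions of $x$, and let $q$ be a function of $(x,y)$. Suppose that
$$U=v+\theta\rho-r\,(y\cdot\partial_3v')\,e_3+rq. \tag{11}$$
Since $e_y\big((y\cdot\partial_3v')e_3\big)=\partial_3v'\odot e_3$, we have, in distributions,
$$r^{-1}e_y(U)+\partial_3U\odot e_3=A\big(r\partial_3^2v',\partial_3v_3,\partial_3\theta\big)+e_y(q)+r\,\partial_3q\odot e_3. \tag{12}$$

Fix a field $b$ equal to $\rho$ times a radial function in $C_c^\infty(B_1)$, normalized by $\int_Sb\cdot\rho=1$. It is divergence free, so it is orthogonal to gradients on $S$.

If $M=A\xi+e_y(q)$, then $M_{33}=\xi_3-\xi_1y_1-\xi_2y_2$ and $2\int_Sb\cdot Me_3=\xi_4$. Thus $|\xi|\le C\|M\|_{L^p(S)}$, and so
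$$G(\xi)\ge C^{-1}|\xi|^p. \tag{13}$$

**Proposition 3.** Let $u_\varepsilon\in W_b$ with $J_\varepsilon(u_\varepsilon)$ bounded. Then $w_\varepsilon$ and $\delta_\varepsilon$ are bounded in $L^p$. If $(v_\varepsilon,\theta_\varepsilon,w_\varepsilon,\delta_\varepsilon)$ converges weakly in $L^p$, then its limit belongs to $\mathcal D$ and $\liminf J_\varepsilon(u_\varepsilon)\ge\int_\Omega KG(\xi)$.

*Proof.* Extend all fields by zero to $x_3<0$. The boundary condition keeps $u_\varepsilon$ in $W^{1,p}$. Let $\|\cdot\|$ be the norm of $L^p(\Omega\times S)$, and let $\mathcal Q=L^p(\Omega;W^{1,p}(S))$. By (7), $\|E_\varepsilon\|\le Cs$.

**Step 1: estimates.** Define $q_\varepsilon\in\mathcal Q$ by (11), with $U_\varepsilon,v_\varepsilon,\theta_\varepsilon$ in place of $U,v,\theta$. Then $q_\varepsilon(x,\cdot)$ is orthogonal on $S$ to constants and to $\rho$. By (12), the upper left $2\times2$ blocks of $E_\varepsilon$ and $e_y(q_\varepsilon)$ agree. Korn's inequality on $S$ therefore gives $\|q_\varepsilon'\|_{\mathcal Q}\le Cs$.

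The shear components of (12) read
$$2(E_\varepsilon e_3)'=\nabla_yq_{\varepsilon3}+\partial_3(\theta_\varepsilon\rho+rq_\varepsilon'). \tag{14}$$
Testing (14) with $b$ gives the first of the identities
$$\partial_3\Big(\theta_\varepsilon+r\int_Sb\cdot q_\varepsilon'\Big)=2\int_Sb\cdot E_\varepsilon e_3,\qquad\partial_3v_{\varepsilon3}=\langle(E_\varepsilon)_{33}\rangle_S .$$
The second follows from the definition of $v_\varepsilon$. Integrating both from $x_3=0$, we obtain
$$\|q'_\varepsilon\|_{\mathcal Q}+\|\theta_\varepsilon\|+\|v_{\varepsilon3}\|\le Cs. \tag{15}$$
So $w_\varepsilon$ and $\delta_\varepsilon$ are bounded. Any weak limit satisfies $v_3=s_0w$ and $\theta=s_0\delta$.

**Step 2: the limit strain.** Along a subsequence, $E_\varepsilon/s\rightharpoonup E$ in $L^p(\Omega\times S)$. Fix a probability density $\mu\in C_c^\infty(0,\infty)$, and let $\tilde\phi=\mu*\phi$ denote convolution in $x_3$. This only involves values of $\phi$ at $x_3<L$. Each operator $\phi\mapsto\partial_3^j\tilde\phi$ is bounded on $L^p$ and on $\mathcal Q$.

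Apply these operators to (14). Using (15) and Poincaré's inequality for $q_{\varepsilon3}$ on $S$, we get
$$\|\tilde q_\varepsilon\|_{\mathcal Q}+\|\partial_3\tilde q_\varepsilon\|_{\mathcal Q}\le C_\mu\,s .$$
So, along a subsequence, $\tilde q_\varepsilon/s\rightharpoonup q$ in $\mathcal Q$. Convolve (12) with $\mu$ and divide by $s$. The last term is $O(r)$ in $L^p$, and the other terms converge weakly. The limit is
$$\tilde E=A\tilde\xi+e_y(q),$$
where $\xi$ is the distribution in the definition of $\mathcal D$.

**Step 3: the energy.** We use in turn the definition of $G$, Jensen's inequality, and Lemma 1(ii) with (7):
$$\int_\Omega G(\tilde\xi)\le\int_\Omega\langle g_*(\tilde E)\rangle_S\le\int_\Omega\langle g_*(E)\rangle_S\le\liminf\frac{J_\varepsilon(u_\varepsilon)}{K_\varepsilon}.$$
Now let the support of $\mu$ shrink to $0$. The functions $\tilde\xi$ vanish for $x_3<0$ and are bounded in $L^p$ by (13). They converge to $\xi$ in distributions on $\omega\times(-\infty,L)$. Hence $\xi\in L^p$ and
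$$\int_\Omega G(\xi)\le\liminf J_\varepsilon(u_\varepsilon)/K_\varepsilon .$$
If $K<\infty$, this is the claim. If $K=\infty$, it gives $\xi=0$, as required. ∎

**Proof of (a).** We have $l_\varepsilon=k_\varepsilon\varepsilon^2/(r^2|S|)\to\infty$. Korn's inequality on $W_b$ therefore gives
$$\|u\|_{W^{1,p}}^p\le CF_\varepsilon(u)\qquad\text{for }u\in W_b. \tag{16}$$
Moreover $\int_{T(rS)}|e(u_\varepsilon)|^p\le C/l_\varepsilon\to0$. Hence $F_\varepsilon(u_\varepsilon)=\int_\Omega f(e(u_\varepsilon))+J_\varepsilon(u_\varepsilon)+o(1)$. Apply Propositions 2 and 3. ∎

## 6. The capacity: proof of (d)

For $z=(a,\zeta)$, let $\psi^z_\varepsilon$ be the minimizer that defines $c_\varepsilon(z)$, extended by zero. It exists by (6), and $\psi_\varepsilon^0=0$. Put
$$\Psi^z_\varepsilon(x)=\sum_{i\in I_\varepsilon}\psi_\varepsilon^z(x'-\varepsilon i).$$
Each square carries the energy $\varepsilon^2c_\varepsilon(z)$. So whenever $c_\varepsilon(z)$ is bounded, (6) and Riemann sums give, for every $\chi\in C(\overline\Omega)$,
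$$\|\Psi^z_\varepsilon\|_p\le CR,\qquad\|\nabla\Psi_\varepsilon^z\|_p\le C,\qquad\int_\Omega\chi\,f(e(\Psi_\varepsilon^z))=c_\varepsilon(z)\int_\Omega\chi+o(1). \tag{17}$$

**Lower bound.** Consider a subsequence along which $c_\varepsilon(z)$ is bounded. Then $\Psi^z_\varepsilon\rightharpoonup0$ in $W^{1,p}$. Its strain vanishes in the fibers, and its averages $(v_\varepsilon,\theta_\varepsilon)$ equal $z1_{\Omega_\varepsilon}$. Proposition 2 and (17) give $\liminf c_\varepsilon(z)\ge c(z)$.

**Upper bound.** We may assume $\gamma<\infty$ and $z\in Z$. By Lemma 1(i), applied to the periodic repetitions of the competitors below, we may compute their energy with $f^\infty$ in place of $f$.

If $p<2$, take a compactly supported competitor $\psi$ in (3). For small $\varepsilon$, $\psi(\cdot/r)$ is admissible for $c_\varepsilon(z)$. Its energy divided by $\varepsilon^2$ is $\gamma_\varepsilon\int f^\infty(e_y(\psi))$.

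If $p=2$, take a competitor $\beta$ in (4), and let $\hat\beta\in H^1(\mathbb S^1)$ be a primitive of $\beta$. Write
$$n=y/|y|,\qquad\sigma=\log(R/|y|),\qquad\Lambda=\log(R/(mr)),\qquad\chi(\sigma)=\min(1,\sigma,\Lambda-\sigma).$$
Set $\psi=a$ on $B_{mr}$, and $\psi=\Lambda^{-1}\big(\sigma a+\chi(\sigma)\hat\beta(n)\big)$ on $B_R\setminus B_{mr}$. This field is admissible. On the annulus,
$$|y|\,e_y(\psi)=\Lambda^{-1}\Big(-\big(a+\tfrac{d\chi}{d\sigma}\hat\beta\big)\odot n+\chi\,\beta\odot n^\perp\Big).$$
Since $dy=|y|^2\,d\sigma\,dn$ and $\chi=1$ on $[1,\Lambda-1]$,
$$\varepsilon^{-2}\int_{B_R}f^\infty(e_y(\psi))=\frac1{\varepsilon^2\Lambda}\Big(\int_{\mathbb S^1}f^\infty(-a\odot n+\beta\odot n^\perp)\,dn+O(\Lambda^{-1})\Big).$$
Here $1/(\varepsilon^2\Lambda)\to\gamma$ by (5).

In both cases, optimizing over the competitor gives $\limsup c_\varepsilon(z)\le c(z)$. ∎

**Remark.** For $\gamma<\infty$, the coercivity $c(z)\ge C^{-1}\gamma|z|^p$ stated in [B] follows at once. For $p<2$, combine (6) with Sobolev's inequality. For $p=2$, the matrix $M=-a\odot n+\beta\odot n^\perp$ satisfies $n\cdot Mn=-a\cdot n$ and $2e_3\cdot Mn=-a_3$, whatever $\beta$ is. Formula (4) also shows that $c$ does not depend on $S$ when $p=2$.

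## 7. The recovery sequence: proof of (b)

**Step 1: reduction to smooth fields.** Apply the following linear operation to every scalar component of $X$. Extend by zero to $x_3<0$. Then extend in $x'$, using one extension operator from $\omega$ to $\mathbb R^2$ that is bounded on both $L^p$ and $W^{1,p}$. Finally convolve with a mollifier compactly supported in $\{x_3>0\}$.

The result is smooth on $\overline\Omega$ and vanishes near $x_3=0$. The operation commutes with $\partial_3$. It preserves the linear constraints that define $\mathcal D$, and the constraint $z:=(v-u,\theta)\in Z$. As the mollifier concentrates, $u$ is approximated in $W^{1,p}$, and $X$ and $\xi$ in $L^p$. So $\Phi$ converges.

By a diagonal argument, we may therefore assume that $X$ is smooth and vanishes near $x_3=0$. For the same reason, it suffices to prove the energy bound up to an arbitrarily small error.

**Step 2: interpolation.** Fix $h>0$. For $j\in h\mathbb Z^4$ define the hat function
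$$\lambda_j(t)=\prod_{\nu=1}^4\big(1-|t_\nu-j_\nu|/h\big)_+,\qquad t\in\mathbb R^4 .$$
These functions are Lipschitz and nonnegative, and they satisfy
$$\sum_j\lambda_j(t)=1,\qquad\sum_j\lambda_j(t)\,j=t .$$
If $t\in Z$ and $\lambda_j(t)\ne0$, then $j\in Z$. Since $z$ and $\xi$ are bounded, the sums below involve only finitely many $j$.

Choose $q_j\in C_c^\infty(\mathbb R^2;\mathbb R^3)$ with $q_0=0$ and $\langle g_*(Aj+e_y(q_j))\rangle_S\le G(j)+h$. Put $q(x,y)=\sum_j\lambda_j(\xi(x))\,q_j(y)$. By convexity,
$$\langle g_*(A\xi+e_y(q))\rangle_S\le\sum_j\lambda_j(\xi)\,G(j)+h. \tag{18}$$

**Step 3: the sequence.** Following (11), set
$$W_\varepsilon(x,y)=v'+s\,w\,e_3+s\,\delta\,\rho(y)-r\,(y\cdot\partial_3v')\,e_3+rs\,q(x,y).$$
Fix $\eta\in C_c^\infty(B_{2m})$ with $\eta=1$ on $S$. For $x\in\Omega_\varepsilon$ write $y=(x-[x])/r$, and define
$$u_\varepsilon=u+\sum_j\lambda_j(z)\,\Psi^j_\varepsilon+d_\varepsilon,\qquad d_\varepsilon(x)=\eta(y)\big(W_\varepsilon([x],y)-v(x)-\theta(x)\rho(y)\big),$$
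with $d_\varepsilon=0$ outside $\Omega_\varepsilon$. All terms vanish near $x_3=0$, so $u_\varepsilon\in W_b$.

In the fibers, the first two terms of $u_\varepsilon$ add up to $v+\theta\rho(y)$. Hence
$$U_\varepsilon(x,y)=W_\varepsilon([x],y)\qquad\text{on }\Omega_\varepsilon\times S. \tag{19}$$

Since $s-s_0\in\{0,r\}$, we can write $W_\varepsilon=v+\theta\rho+rH_\varepsilon$, where $H_\varepsilon$ is uniformly bounded and uniformly Lipschitz on $\overline\Omega\times B_{2m}$. Thus
$$d_\varepsilon=\eta(y)\Big(v([x])-v(x)+\big(\theta([x])-\theta(x)\big)\rho(y)+rH_\varepsilon([x],y)\Big)$$
satisfies $|d_\varepsilon|\le Cr$ and $|\nabla d_\varepsilon|\le C$. Its support has vanishing measure, so $d_\varepsilon\to0$ in $W^{1,p}$.

By (d) and (17), $u_\varepsilon\to u$ in $L^p$. By (19), on $\Omega_\varepsilon$ we have
$$v_\varepsilon=(v'+swe_3)([x])+O(rs),\qquad\theta_\varepsilon=s\,\delta([x])+O(rs).$$
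So $X_\varepsilon\to X$ in $L^p$.

**Step 4: the matrix energy.** The fields $\Psi^j_\varepsilon$ tend to $0$ in $L^p$ and vanish outside $N_\varepsilon=T(B_R)$. Since $|N_\varepsilon|\to0$,
$$e(u_\varepsilon)=1_{\Omega\setminus N_\varepsilon}\,e(u)+\sum_j\lambda_j(z)\,e(\Psi_\varepsilon^j)+o(1)\qquad\text{in }L^p .$$
The two main terms live on disjoint sets. Convexity, (17) and (d) give
$$\limsup\int_\Omega f(e(u_\varepsilon))\le\int_\Omega f(e(u))+\int_\Omega\sum_j\lambda_j(z)\,c(j).$$

**Step 5: the fiber energy.** By (19) and (12), uniformly on $\Omega_\varepsilon\times S$,
$$E_\varepsilon/s=\big(A\xi+e_y(q)\big)([x],y)+O(r).$$
If $K<\infty$, then (7), the locally uniform convergence $g_\varepsilon\to g_*$, and (18) give
$$\lim J_\varepsilon(u_\varepsilon)=K\int_\Omega\langle g_*(A\xi+e_y(q))\rangle_S\le K\int_\Omega\Big(\sum_j\lambda_j(\xi)\,G(j)+h\Big).$$
If $K=\infty$, then $\xi=0$ and $q=0$, and there are two cases. If $\kappa=0$, then $E_\varepsilon=O(r)$ and $J_\varepsilon(u_\varepsilon)\le Ck_\varepsilon r^p\to0$. If $\kappa=\infty$, then $W_\varepsilon=0$ and $J_\varepsilon(u_\varepsilon)=0$.

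As $h\to0$, continuity of $c|_Z$ and $G$ gives $\sum_j\lambda_j(z)c(j)\to c(z)$ and $\sum_j\lambda_j(\xi)G(j)\to G(\xi)$, uniformly on $\overline\Omega$. Adding Steps 4 and 5 proves (b). ∎

## 8. Convergence of minimizers: proof of (c)

The minimizer $u_\varepsilon$ exists and is unique, by (16) and strict convexity. Comparison with $0$ gives
$$F_\varepsilon(u_\varepsilon)\le\int_\Omega f_0\cdot u_\varepsilon\le CF_\varepsilon(u_\varepsilon)^{1/p},$$
so the energies are bounded. By (a), every subsequence has a further subsequence with $X_\varepsilon\rightharpoonup X\in W_b\times\mathcal D$ and $u_\varepsilon\rightharpoonup u$ in $W_b$.

Let $\hat X\in W_b\times\mathcal D$ have finite energy, and let $\hat u_\varepsilon$ be given by (b). Along that subsequence,
$$\begin{aligned}\Phi(X)-\int_\Omega f_0\cdot u&\le\liminf\Big(F_\varepsilon(u_\varepsilon)-\int_\Omega f_0\cdot u_\varepsilon\Big)\\&\le\limsup\Big(F_\varepsilon(\hat u_\varepsilon)-\int_\Omega f_0\cdot\hat u_\varepsilon\Big)\le\Phi(\hat X)-\int_\Omega f_0\cdot\hat u .\end{aligned}$$
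So $X$ minimizes the limit problem, and $u$ minimizes $F(u)-\int_\Omega f_0\cdot u$.

The functional $F$ is the sum of two terms. The first is $\int_\Omega f(e(u))$, which is strictly convex on $W_b$ because $e$ is injective there. The second is a partial infimum of a nonnegative convex functional, so it is convex. Hence the minimizer $u$ is unique, and the whole sequence $u_\varepsilon$ converges weakly to it. ∎
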